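\documentclass[prl,twocolumn,amsmath,amssymb,nofootinbib,10pt]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=magenta]{hyperref}

\def\d{\mathrm{d}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\nl}{\nonumber \\}

\begin{document}

\title{Graviton birefringence and the characteristics of ghost-free massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study high-frequency waves in dRGT massive gravity with all three mass terms and an arbitrary reference metric.
For a flat reference metric and no cubic mass term, the two helicity-2 modes are known to travel on the metric lightcone.
Here we derive the characteristic polynomial of all five graviton modes on a general background.
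We prove that one helicity-2 polarization always lies on the lightcone, and that the second does so on every background \emph{if and only if} the cubic term is absent. In that case the amplitude and polarization are also generically transported as in General Relativity.
With the cubic term gravitational waves are birefringent, even on vacuum solutions arbitrarily close to Minkowski spacetime.
We also obtain the characteristic polynomial of bigravity.
\end{abstract}
\maketitle

\section{Introduction}

The nearly simultaneous arrival of gravitational waves and light from GW170817~\cite{LIGO} has made the speed of the graviton a sharp test of modified gravity. In ghost-free dRGT massive gravity~\cite{dRG,dRGT} the mass causes a dispersion that dies away at high frequency. The nonlinear interactions could in addition move the characteristics of the helicity-2 modes, and this effect would persist at high frequency.

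Ko\.zuszek and Wiseman showed that this does not happen for the minimal mass term~\cite{KW}. Recently de Rham, Ko\.zuszek, Tolley and Wiseman extended the result to the linear and quadratic mass terms, with a Minkowski reference metric~\cite{dRKTW}. Their argument uses a scalar constraint containing only first derivatives of the vierbein, which is not available for the third, cubic, mass term. They also left open the characteristics of the helicity-1 and -0 modes. For general mass terms, Deser, Sandora, Waldron and Zahariade found the covariant constraints and a $7\times7$ characteristic matrix~\cite{DSWZ}. That matrix applies to spacelike surfaces, and so does not address the lightcone, and they analyzed it only on simple backgrounds. Dispersion relations on constant backgrounds were studied in~\cite{KP}.

Does luminal propagation then follow from the ghost-free structure, or is it special to two of the mass terms? The decoupling limit gives a reason for doubt, since there the cubic term produces a mixing of helicities 2 and 0 that no local field redefinition removes~\cite{dRG,Review}.

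In this Letter we answer the question by computing the characteristic polynomial of all five modes, Eq.~\eqref{eq:P}, for any mass terms, reference metric and background. One helicity-2 polarization is always on the metric lightcone. The obstruction for the second is the cubic coupling multiplied by a Weyl-like tensor, built algebraically from the two metrics. We classify the backgrounds on which this tensor vanishes, and show with exact vacuum solutions that the obstruction occurs for every nonzero cubic coupling. The theories of~\cite{dRKTW} are therefore the only dRGT theories with a Minkowski vacuum for which their result holds. For those theories we strengthen it to any reference metric and to the next order of geometric optics.

Our treatment of the constraints follows~\cite{DSWZ}. Our gauge invariant notion of a characteristic follows Reall~\cite{Reall}, who found an analogous factorization, with one purely gravitational polarization and an obstructing Weyl-like tensor, in Horndeski theories.

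\section{Ghost-free massive gravity}

Let $e^a$ and $f^a$ be vierbein one-forms for the metric $g$ and the reference metric $f$, with signature $(-+++)$. Latin indices refer to the frame $e^a$, wedge products are implicit, $\epsilon_{0123}=1$, and $\langle\,\cdot\,\rangle$ denotes the coefficient of $e^0e^1e^2e^3$ in a four-form. We impose the symmetry condition $e_af^a=0$~\cite{HinR}, so that $f^a=S^a{}_be^b$ with $S_{ab}$ symmetric and $S^2=g^{-1}f$. The action is
\begin{equation}
I=M_{\rm Pl}^2\int\d^4x\sqrt{-g}\Big(\frac R2-\sum_{n=0}^3\beta_n\sigma_n\Big)+I_{\rm mat}\,,
\end{equation}
where $\sigma_n$ are the elementary symmetric polynomials of the eigenvalues $s_a$ of $S$. We assume $s_a+s_b\neq0$ for all $a,b$. This is the usual condition for $S$ to vary smoothly with the metrics, and it holds for the principal square root. We do not assume that $S$ is diagonalizable. The matter Lagrangian contains $g$ undifferentiated and at most first derivatives of the matter fields.

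For flat $f$ there is a Minkowski vacuum $g=f$ when $\beta_0+3\beta_1+3\beta_2+\beta_3=0$, with graviton mass $\mu^2=\beta_1+2\beta_2+\beta_3$. The theory of~\cite{dRKTW} has $\beta_1=m^2$, $\beta_2=M^2/2$ and $\beta_3=0$.

The Einstein equation is $G_{ab}+X_{ab}=T_{ab}/M_{\rm Pl}^2$, with $X^b{}_a=\langle e^bt_a\rangle$. We will need the forms
\begin{align}
t_a&=\tfrac16\epsilon_{abcd}\big(\beta_0e^be^ce^d+3\beta_1e^be^cf^d\nl
&\qquad\qquad+3\beta_2e^bf^cf^d+\beta_3f^bf^cf^d\big)\,,\nl
M_{ab}&=\tfrac12\epsilon_{abcd}\big(\beta_1e^ce^d+2\beta_2e^cf^d+\beta_3f^cf^d\big)\,,\nl
N_{abc}&=\epsilon_{abcd}\big(\beta_2e^d+\beta_3f^d\big)\,.
\end{align}
At fixed $e^a$ they obey $\delta t_a=\delta f^bM_{ab}$ and $\delta M_{ab}=\delta f^cN_{abc}$. For any vierbeins they also obey
\begin{align}
\label{eq:cyc}
e_aM_{bc}+e_bM_{ca}+e_cM_{ab}&=e_df^d\,N_{abc}\,,\nl
f_aM_{bc}+f_bM_{ca}+f_cM_{ab}&=f_de^d\,N'_{abc}\,,
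\end{align}
where $N'_{abc}=\epsilon_{abcd}(\beta_1e^d+\beta_2f^d)$.\footnote{For any one-forms $x_a$ and $u^a$, the cyclic sum over $abc$ of $\frac12x_a\epsilon_{bcdn}u^du^n$ equals $x_du^d\epsilon_{abcn}u^n$, as one sees by taking $abc=012$. Set $u=e+\tau f$ and $x=e$ or $f$, multiply by $\tau$, and replace each power $\tau^n$ by $\beta_n$.} The right-hand sides vanish by the symmetry condition.

Let $D$, $\omega^{ab}$ and $R^{ab}$ be the covariant exterior derivative, spin connection and curvature two-form of $e^a$. Bars denote those of $f^a$, and $K=\omega-\bar\omega$. Then $Df^a=K^a{}_bf^b$ and $DK=R-\bar R+KK$. The Bianchi identity and matter conservation require $Dt_a=K^{bc}f_cM_{ab}$ to vanish. By~\eqref{eq:cyc} this four-form equals $f_a\cV$, with $\cV$ defined below. Hence every solution satisfies the vector and scalar constraints~\cite{DSWZ},
\begin{align}
\label{eq:constraints}
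0=\cV&\equiv\tfrac12K^{ab}M_{ab}\,,\nl
0=\cS&\equiv\d\cV=\tfrac12(R-\bar R+KK)^{ab}M_{ab}\nl
&\qquad\qquad-\tfrac12K^{ab}K^c{}_df^dN_{abc}\,.
\end{align}

\section{Second order formulation}

For $\beta_3\neq0$ the Einstein equation cannot be used to remove the curvature from $\cS$. We will keep the curvature, and instead choose variables in which all the linearized equations have second order.

Take any solution as background. We perturb the metric by $\delta e^a=\frac12h^a{}_be^b$, and we drag the reference metric along the St\"uckelberg vector
\begin{equation}
\label{eq:stuck}
\xi^a=(S^{-1})^{ab}\phi_b\,,\qquad\phi_a=A_a+\partial_a\pi\,.
\end{equation}
This is equivalent to $\delta g=h-\mathcal L_\xi g$ at fixed $f$, so it describes every perturbation, and $h$ is the perturbation felt by matter. The factor $S^{-1}$ adapts the helicity-0 field $\pi$ to the background, an idea found in~\cite{Mirbabayi}. The new variables come with two gauge symmetries, namely diffeomorphisms and $(A,\pi)\to(A+\d\alpha,\pi-\alpha)$.

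Allowing for a Lorentz rotation $\lambda^{ab}$ of the reference frame, we have
\begin{equation}
\label{eq:df}
\delta f^a=\bar D\phi^a+\lambda^a{}_bf^b\,,\quad\delta\bar\omega^{ab}=\iota_\xi\bar R^{ab}-\bar D\lambda^{ab}\,,
\end{equation}
where $\iota$ is the interior product. As in the decoupling limit~\cite{OT}, $\lambda$ is fixed algebraically. Since $e_aD\phi^a=-\d(\phi_ae^a)=-\d A$, the linearized symmetry condition reads
\begin{equation}
\label{eq:lambda}
\lambda_{ab}e^af^b=\d A+\phi_aK^{ab}e_b+\tfrac12h_{ab}f^ae^b\,.
\end{equation}
The map from $\lambda$ to the left-hand side has eigenvalues $s_a+s_b$, and so it is invertible.

The essential point is that $\lambda$ contains no second derivatives of $\pi$. It follows that $\delta f^a$, $\delta K^{ab}$, $\delta R^{ab}$ and $\delta\bar R^{ab}=\bar D\delta\bar\omega^{ab}$ contain at most two derivatives of $(h,A,\pi)$. The last of these uses $\bar D\bar D\lambda=[\bar R,\lambda]$. The linearized Einstein equation, together with its consequences $\delta\cV=0$ and $\delta\cS=0$, is therefore a second order system of 15 equations for 15 fields.

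Matter does not appear in~\eqref{eq:constraints}. The stress tensor has only first derivatives of the matter fields, and the matter equations have at most first derivatives of $g$. Thus the matter perturbations decouple from the second derivative terms of this system.

\section{Linearization and characteristics}

We now keep only the terms with two derivatives and replace $\partial_a$ by a real covector $k_a\ne0$. The gauge symmetries reduce to $h_{ab}\to h_{ab}+2k_{(a}\zeta_{b)}$ and $A_a\to A_a+\alpha k_a$. A \emph{physical wavemode} is a nonzero solution of the resulting algebraic equations modulo these shifts, and $k$ is \emph{characteristic} if one exists.

Write $\kk=k_ae^a$ and $\ell=S^{-1}k$, and define the two-forms
\begin{gather}
\Theta=k_aK^{ab}e_b\,,\qquad\Xi=\tfrac12k^cK^{ab}N_{abc}\,,\nl
\cF=\kk A+\pi\Theta\,.
\end{gather}
Let $\lambda(F)$ be the solution of $\lambda_{ab}e^af^b=F$. From~\eqref{eq:df} and~\eqref{eq:lambda} the two-derivative terms are
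\begin{align}
\label{eq:leading}
\delta f^a&=\pi k^a\kk\,,&\delta R^{ab}&=\kk\,k^{[b}h^{a]}{}_ce^c\,,\nl
\delta K^{ab}&=\kk\,\lambda^{ab}(\cF)\,,&\delta\bar R^{ab}&=\pi\kk\,\iota_\ell\bar R^{ab}\,.
\end{align}
The linearized Einstein tensor has its usual symbol,
\begin{equation}
\label{eq:G}
\cG[h]_{ab}=-\tfrac{k^2}2\big(h_{ab}-\tfrac12g_{ab}[h]\big)+k_{(a}\Gamma_{b)}-\tfrac12g_{ab}\,k\cdot\Gamma\,,
\end{equation}
where $[h]$ is the trace and $\Gamma_a=h_{ab}k^b-\frac12k_a[h]$. A dot denotes full contraction, and $h'\cdot\cG[h]=h\cdot\cG[h']$. We also define
\begin{align}
Y^c{}_a&=\langle e^c\,\kk\,M_{ab}\rangle k^b\,,\nl
\chi(F,F')&=\tfrac12\langle F\,\lambda^{ab}(F')M_{ab}\rangle\,.
\end{align}
Both $Y_{ab}$ and the bilinear form $\chi$ are symmetric, as shown in the Appendix.

Substituting~\eqref{eq:leading} into the Einstein equation and the two constraints gives
\begin{align}
\label{eq:raw}
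0&=\cG[h]+\pi Y\,,\nl
0&=\kk\big(\tfrac12\lambda^{ab}(\cF)M_{ab}-\pi\Xi\big)\,,\nl
0&=-\tfrac12Y\cdot h+\chi(\Theta,\cF)-\langle\cF\,\Xi\rangle+z\pi\,.
\end{align}
In the last line the first term comes from $\delta R^{ab}$. The next two come from $\delta K^{ab}$ and are derived in the Appendix. The final term collects the contributions of $\delta f^a$ and $\delta\bar R^{ab}$,
\begin{align}
\label{eq:z}
z=\tfrac12\big\langle\kk\big[&k^c(R-\bar R+KK)^{ab}N_{abc}-\iota_\ell\bar R^{ab}M_{ab}\nl
&-K^{ab}K^c{}_d\,(k^dN_{abc}-\beta_3\epsilon_{abcn}k^nf^d)\big]\big\rangle\,.
\end{align}

The mixing between $h$ and $\pi$ is given by $Y$, which involves neither $K$ nor the curvatures. Let $W_{abcd}$ be the Weyl, or totally trace-free, part of $S_{ac}S_{bd}-S_{ad}S_{bc}$, and let $\cW_{ac}=W_{abcd}k^bk^d$, which is transverse and traceless. We show in the Appendix that
\begin{align}
\label{eq:split}
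Y&=\cG[B]+\beta_3\cW\,,\nl
B&=\beta_1+2\beta_2S+\beta_3\big(\sigma_1S-S^2-\tfrac13\sigma_2\big)\,.
\end{align}
The first part is absorbed by the local redefinition $\hat h=h+\pi B$, which extends the familiar demixing of the decoupling limit~\cite{dRG}. The Weyl part remains. Using the first line of~\eqref{eq:raw} to simplify the third, we arrive at
\begin{subequations}
\label{eq:system}
\begin{align}
\cG[\hat h]+\beta_3\pi\cW&=0\,,\label{eq:sysh}\\
V^{ab}A_b+U^a\pi&=0\,,\label{eq:sysA}\\
U\cdot A+Z\pi-\tfrac12\beta_3\cW\cdot\hat h&=0\,.\label{eq:syspi}
\end{align}
\end{subequations}
The coefficients are quadratic in $k$, and are defined by
\begin{align}
\label{eq:VUZ}
V^{ab}A'_aA_b&=\chi(\kk A',\kk A)\,,\nl
U\cdot A&=\chi(\kk A,\Theta)-\langle\kk A\,\Xi\rangle\,,\nl
Z&=z+\chi(\Theta,\Theta)-\langle\Theta\,\Xi\rangle\nl
&\quad+\tfrac12B\cdot\cG[B]+\beta_3B\cdot\cW\,.
\end{align}

Since $V^{ab}k_b=0=U^ak_a$, the cofactors of $V^{ab}$ take the form $\Delta\,k_ak_b$, and similarly for the matrix obtained by bordering $V$ with $U$ and $Z$. With $i,j=1,2,3$ this defines
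\begin{equation}
\label{eq:DQ}
\Delta=\frac{\det V^{ij}}{k_0^2}\,,\qquad Q=\frac1{k_0^2}\det\begin{pmatrix}V^{ij}&U^i\\U^j&Z\end{pmatrix}.
\end{equation}
Any other component could play the role of $k_0$, so $\Delta$ and $Q$ are polynomials, of degrees 4 and 6. In the language of optics, $\Delta$ is the Fresnel polynomial of a medium with constitutive tensor $\chi$.

For $k^2\neq0$ the solution of~\eqref{eq:sysh} is $\hat h=2\beta_3\pi\cW/k^2$, up to gauge. The remaining equations are those of the bordered matrix with
\begin{equation}
\label{eq:Zeff}
Z\to Z-\beta_3^2\,\cW\cdot\cW/k^2\,.
\end{equation}
They have a physical solution exactly when $k^2Q=\beta_3^2\Delta\,\cW\cdot\cW$. We will see shortly that every null $k$ is also characteristic. Hence $k$ is characteristic if and only if it is a zero of
\begin{equation}
\label{eq:P}
P(k)=k^2\,\big[\,k^2\,Q(k)-\beta_3^2\,\Delta(k)\,\cW\cdot\cW\,\big]\,.
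\end{equation}

This polynomial has degree ten, as it should for five wavelike degrees of freedom. To confirm the multiplicities we may use de Donder and Lorenz gauges, dropping the $\Gamma_a$ terms in~\eqref{eq:G} and adding $k^ak^b$ to $V^{ab}$. The $\hat h$ block then contributes $(k^2)^{10}$ to the $15\times15$ determinant, and its Schur complement contributes $(k^2)^2(Q-\beta_3^2\Delta\,\cW\cdot\cW/k^2)$. The product is $(k^2)^{10}P$, where the prefactor accounts for the five pure gauge and five gauge violating modes.

For $\beta_3=0$ we have $P=(k^2)^2Q$, so the explicit sextic $Q$ determines the helicity-1 and -0 characteristics. Wherever $K=0$ it factorizes as $Q=\Delta Z$. On Minkowski spacetime $V^{ab}=\frac12\mu^2(k^2g^{ab}-k^ak^b)$ and $Z=\frac32\mu^4k^2$, so that $P\propto\mu^{10}(k^2)^5$. For $g=f$ de Sitter, $Z=\frac32\mu^2(\mu^2-2H^2)k^2$, which gives the Higuchi bound~\cite{Higuchi}. In the Appendix we also recover the helicity-1 and -0 speeds tabulated in~\cite{dRKTW}.

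\section{Wavemodes on the lightcone}

Let $k$ be null, and let $I,J$ label two orthonormal spacelike directions orthogonal to it. By a \emph{helicity-2 wavemode} we mean one with $A=\pi=0$ whose metric perturbation is a trace-free tensor $h_{IJ}$ in these two directions. These are the plus and cross polarizations of General Relativity (GR), and their definition needs no symmetry of the background.

The components $\Psi_{IJ}=\cW_{IJ}$ are trace-free, and $\cW\cdot\cW=\Psi_{IJ}\Psi_{IJ}$. The trace terms subtracted in forming $W$ contribute only multiples of $\delta_{IJ}$, so
\begin{equation}
\label{eq:Psi}
\Psi_{IJ}=\big[S_{kk}S_{IJ}-S_{kI}S_{kJ}\big]^{\rm TF}\,,
\end{equation}
where a subscript $k$ denotes contraction with $k^a$, and TF the trace-free part.

For null $k$, Eq.~\eqref{eq:G} shows that $\cG[\hat h]_{IJ}$ is pure trace. Thus~\eqref{eq:sysh} implies
\begin{equation}
\label{eq:obstruction}
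\beta_3\,\pi\,\Psi_{IJ}=0\,.
\end{equation}
When $\pi=0$, Eq.~\eqref{eq:sysh} is the equation of GR, and $h$ is gauge equivalent to a trace-free $h_{IJ}$. The other equations become
\begin{equation}
\label{eq:rest}
V^{ab}A_b=0\,,\qquad U\cdot A=\tfrac12\beta_3\Psi_{IJ}h_{IJ}\,.
\end{equation}
There are now two cases.

If $\beta_3\Psi=0$, then $A=0$ solves~\eqref{eq:rest} for any $h_{IJ}$, and \emph{both helicity-2 polarizations are on the lightcone}. In particular this holds on every background when $\beta_3=0$, whatever the reference metric.

If $\beta_3\Psi\neq0$, then $A=0$ solves~\eqref{eq:rest} only when $\Psi_{IJ}h_{IJ}=0$, and \emph{exactly one helicity-2 polarization is on the lightcone}. Its axes lie at $45^\circ$ to those of $\Psi_{IJ}$. Moreover~\eqref{eq:obstruction} forces $\pi=0$ for every wavemode, and if $\Delta(k)\neq0$ then~\eqref{eq:rest} forces $A$ to be pure gauge. This polarization is then the only physical wavemode of any kind with that wavevector.

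It remains to ask when $\Psi$ vanishes. The condition $\Psi=0$ says that $k$ is a principal null direction of $W$. If $W\neq0$ there are at most four such directions, which play the role of the optic axes of a crystal. We prove in the Appendix that
\begin{equation}
\label{eq:W0}
W=0\quad\Longleftrightarrow\quad S_{ab}=s\,g_{ab}+\rho\,n_an_b
\end{equation}
for some scalars $s,\rho$ and covector $n$. Thus there is no birefringence when $S$ is isotropic, as in the simplest cosmologies. For the spherically symmetric form $S={\rm diag}(s_t,s_r,s_\theta,s_\theta)$, on the other hand, \eqref{eq:Psi} gives $\Psi\propto(s_t-s_\theta)(s_r-s_\theta)\sin^2\vartheta$ for a ray at angle $\vartheta$ to the radial direction.

Birefringence comes with superluminality. Consider the symmetric $4\times4$ matrix in~\eqref{eq:DQ}, modified by~\eqref{eq:Zeff}, and suppose it is negative definite for $k$ along the time direction of some frame. This says that the kinetic terms of $A$ and $\pi$ have the healthy sign, as they do on and near Minkowski spacetime for $\mu^2>0$. If $\beta_3W\neq0$, move $k$ through timelike covectors towards a null one with $\Psi\neq0$. As $k^2\to0^-$ the entry~\eqref{eq:Zeff} tends to $+\infty$, so the largest eigenvalue must cross zero on the way. Hence $P$ has a timelike zero, which corresponds to a wavefront moving faster than light. Superluminal characteristics are known in this theory~\cite{DW,DSWZ}. The argument shows that for $\beta_3\ne0$ they occur at every point with healthy kinetic terms where $S$ is not of the form~\eqref{eq:W0}.

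\section{Amplitude and polarization}

We can go one order further in geometric optics. Expand all the perturbations as $e^{i\Omega\theta}$ times a series in $1/\Omega$, with $k=\d\theta$ null, and take the matter to be unexcited at leading order. Suppose $\beta_3=0$ and $Q(k)\neq0$, so that no other gravitational mode shares this wavevector. By~\eqref{eq:system} we may choose a gauge where the leading amplitudes of $A$ and $\pi$ vanish, and that of $\hat h$ is a transverse traceless tensor $a_{ab}$.

The linearized Einstein equation, written in terms of $\hat h$, differs from that of GR by terms with at most one derivative of $A$ and $\pi$ and no derivatives of $\hat h$. These are of order $\Omega^0$. The trace-free $IJ$ part of the equation at order $\Omega$ is therefore the same as in GR~\cite{Isaacson},
\begin{equation}
\label{eq:transport}
\big[(2k^c\nabla_c+\nabla_ck^c)\,a\big]^{\rm TF}_{IJ}=0\,.
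\end{equation}
The polarization is parallel transported and the flux is conserved. At this order the luminosity distance measured with gravitational waves thus agrees with that measured with light.

When $\beta_3\Psi\neq0$ and $\Delta\neq0$, the subleading amplitude of $\pi$ adds a source proportional to $\Psi_{IJ}$ to~\eqref{eq:transport}. The luminal polarization is orthogonal to this source, so its flux is still conserved, $\nabla_c(|a|^2k^c)=0$. Its orientation, however, is now tied to the axes of $\Psi$.

\section{Birefringence of a vacuum solution}

To prove that luminal propagation really fails, we need a solution of the field equations on which $\Delta\,\Psi\neq0$. Take $f$ flat, and any couplings with a Minkowski vacuum, $\mu^2\ne0$ and $\beta_3\neq0$. Consider
\begin{equation}
\label{eq:BI}
f^a=\d x^a\,,\qquad e^a=\d x^a/s_a(x^0)\quad\text{(no sum)}\,.
\end{equation}
Choose constants $q_i$ with $\sum_iq_i=0$ and $q_1q_2q_3(q_2-q_3)\neq0$. In the Appendix we construct, for every small $\varepsilon$, an exact vacuum solution with a moment of time symmetry at which
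\begin{equation}
\label{eq:data}
s_0=1+O(\varepsilon^2)\,,\qquad s_i=1+\varepsilon q_i+O(\varepsilon^2)\,.
\end{equation}
At this moment $K=0$, so $U=0$. For a wave with speed $v$ along $x^1$, so that $k_a=(-v,1,0,0)$, the diagonal formulae of the Appendix give
\begin{align}
\Delta&=-\chi_{01}(\chi_{12}-\chi_{02}v^2)(\chi_{13}-\chi_{03}v^2)\,,\nl
Z&=Z_1-Z_0v^2\,.
\end{align}
On the lightcone, \eqref{eq:Psi} gives $\Psi_{23}=0$ and
\begin{equation}
\Psi_{22}=-\Psi_{33}=\psi\equiv\tfrac12(s_1-s_0)(s_2-s_3)\,,
\end{equation}
which is nonzero for small $\varepsilon\ne0$. Next we have
\begin{equation}
\chi_{12}-\chi_{02}=\frac{(s_0-s_1)\big[\beta_1+\beta_2\sigma_1+\beta_3s_3(\sigma_1-s_3)\big]}{(s_1+s_2)(s_0+s_2)}\,,
\end{equation}
and likewise with $2\leftrightarrow3$. The square bracket equals $\beta_1+4\beta_2+3\beta_3+2\beta_3q_3\varepsilon+O(\varepsilon^2)$. It is nonzero for small $\varepsilon\neq0$, even if its leading term vanishes. Since $\chi_{01}=\mu^2/2+O(\varepsilon)$, we conclude that $\Delta\neq0$ at $v=1$.

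Hence the cross polarization is the \emph{only} physical wavemode on the lightcone in this direction, and by continuity there is just one for all nearby points and directions. Together with the case $\beta_3=0$ above, this proves our main claim: \emph{among the dRGT theories with a Minkowski vacuum and nonzero mass, two modes lie on the metric lightcone for every background if and only if $\beta_3=0$.}

We can also find the speed of the displaced polarization. With $x=1-v^2$, the remaining factor $k^2Z-\beta_3^2\cW\cdot\cW$ of $P$ vanishes when
\begin{align}
\label{eq:quadratic}
\Big(Z_0-\beta_3^2\sum_iw_{0i}^2\Big)x^2+\big(Z_1-Z_0&+2\beta_3^2\psi^2\big)x\nl
&=2\beta_3^2\psi^2\,.
\end{align}
Here the $w_{0i}=O(\varepsilon^2)$ are components of $W$. Writing $\nu=\beta_2+\beta_3$, the Appendix gives $Z_0=\frac32\mu^4$ and $Z_1=\frac32\mu^4-3\mu^2\nu q_1\varepsilon$, up to $O(\varepsilon^2)$. The two roots are real and have opposite signs. For $\nu\neq0$ the speeds are
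\begin{center}
\begin{tabular}{c|c}
mode & $v^2-1$\\
\hline
helicity-2, cross & $0$\\[2pt]
helicity-2, plus & $\dfrac{\beta_3^2\,q_1(q_2-q_3)^2}{6\mu^2\nu}\,\varepsilon^3+O(\varepsilon^4)$\\[8pt]
helicity-0 & $-\dfrac{2\nu q_1}{\mu^2}\,\varepsilon+O(\varepsilon^2)$
\end{tabular}
\end{center}
The second mode has $\pi/\hat h=O(\varepsilon)$, which identifies it as the plus polarization. Its shift in speed is independent of frequency. It is also unchanged by a common rescaling of the $\beta_n$, so at fixed $\varepsilon$ it survives as the graviton mass is sent to zero.

\section{Extension to bigravity}

Let us give $f$ its own Einstein-Hilbert term, with Planck mass squared $\kappa M_{\rm Pl}^2$, and include $\beta_4$~\cite{HR}. We take the principal square root. The constraints~\eqref{eq:constraints} are unchanged, and we add $\frac12\bar h^a{}_bf^b$ to $\delta f^a$. We extend the bar notation to all objects obtained by the replacements $k_a\to\ell_a$, $S\to S^{-1}$ and $\beta_n\to\beta_{4-n}$. Note that $\kk=\ell_af^a$, so $\ell^2=f^{\mu\nu}k_\mu k_\nu$, and that $M_{ab}$ is invariant under $e\leftrightarrow f$, $\beta_n\to\beta_{4-n}$.

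In the Einstein equation for $f$ we may use covariance to trade the dragging of $f$ for the opposite dragging of $g$, whose two-derivative part is $\delta e^a=-\pi\ell^a\kk$. This gives $\kappa\,\bar\cG[\bar h]=\pi\bar Y$. In the original equations $\bar h$ appears with two derivatives only through $\delta\bar R^{ab}$, which adds $\frac12\det S\;\bar Y\cdot\bar h$ to the last line of~\eqref{eq:raw}.

The splitting~\eqref{eq:split} now reads $\bar Y=\bar\cG[\bar B]+\beta_1\bar\cW$. Shifting $\bar h$ by $\pi\bar B/\kappa$ and eliminating it as before, we obtain
\begin{align}
P_{\rm bi}=k^2\ell^2\Big[k^2\ell^2Q'&-\beta_3^2\,\ell^2\Delta\,\cW\cdot\cW\nl
&-\frac{\beta_1^2\det S}{\kappa}\,k^2\Delta\,\bar\cW\cdot\bar\cW\Big]\,.
\end{align}
Here $Q'$ is $Q$ with $Z$ increased by $\kappa^{-1}\det S\,(\frac12\bar B\cdot\bar\cG[\bar B]+\beta_1\bar B\cdot\bar\cW)$. The degree is 14, corresponding to seven degrees of freedom.

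Our count of lightcone modes did not involve $Z$. It therefore holds unchanged for $k$ null in $g$ but not in $f$, and with $\beta_1\bar\Psi$ in place of $\beta_3\Psi$ for $k$ null in $f$ but not in $g$. Each metric always has one helicity-2 polarization on its own lightcone. All four are guaranteed to be there when $\beta_1=\beta_3=0$.

\section{Summary}

We have found the characteristic polynomial of dRGT massive gravity on a general background, for all mass terms and any reference metric, and also that of bigravity. The helicity-2 sector is controlled by the single tensor $\beta_3W$. Where it vanishes, both polarizations follow the metric lightcone. Elsewhere, away from at most four directions, only one does, while the other mixes with the helicity-0 field.

The luminal propagation found in~\cite{KW,dRKTW} is thus not a consequence of ghost freedom alone. It singles out the theories without a cubic mass term, and for these it extends to curved reference metrics and to the transport of amplitude and polarization. With the cubic term the characteristics resemble those of a Horndeski theory~\cite{Reall}, except that the quadratic cone is always exactly that of the metric.

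These are statements about the classical equations at high frequency. We have not addressed well-posedness, nor the frequencies at which the effective theory breaks down. On degenerate backgrounds where $P$ vanishes identically, lower order terms are needed to determine the propagation. Turning the birefringence into a bound on $\beta_3$ will require knowing $S$ along the line of sight to a source, since an exactly isotropic $S$ shows no effect.

\begin{thebibliography}{99}
\bibitem{LIGO} B.~P.~Abbott \emph{et al.}, Gravitational waves and gamma-rays from a binary neutron star merger: GW170817 and GRB 170817A, Astrophys. J. Lett. \textbf{848}, L13 (2017), arXiv:1710.05834.
\bibitem{dRG} C.~de~Rham and G.~Gabadadze, Generalization of the Fierz-Pauli action, Phys. Rev. D \textbf{82}, 044020 (2010), arXiv:1007.0443.
\bibitem{dRGT} C.~de~Rham, G.~Gabadadze and A.~J.~Tolley, Resummation of massive gravity, Phys. Rev. Lett. \textbf{106}, 231101 (2011), arXiv:1011.1232.
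\bibitem{KW} J.~Ko\.zuszek and T.~Wiseman, Well-posedness of minimal dRGT massive gravity, JHEP \textbf{06} (2025) 133, arXiv:2410.19491.
\bibitem{dRKTW} C.~de~Rham, J.~Ko\.zuszek, A.~J.~Tolley and T.~Wiseman, Graviton propagation in ghost-free massive gravity, arXiv:2604.22418.
\bibitem{DSWZ} S.~Deser, M.~Sandora, A.~Waldron and G.~Zahariade, Covariant constraints for generic massive gravity and analysis of its characteristics, Phys. Rev. D \textbf{90}, 104043 (2014), arXiv:1408.0561.
\bibitem{KP} V.~A.~Kosteleck\'y and R.~Potting, Lorentz symmetry in ghost-free massive gravity, arXiv:2108.04213.
\bibitem{Review} C.~de~Rham, Massive gravity, Living Rev. Rel. \textbf{17}, 7 (2014), arXiv:1401.4173.
\bibitem{Reall} H.~S.~Reall, Causality in gravitational theories with second order equations of motion, Phys. Rev. D \textbf{103}, 084027 (2021), arXiv:2101.11623.
\bibitem{HinR} K.~Hinterbichler and R.~A.~Rosen, Interacting spin-2 fields, JHEP \textbf{07} (2012) 047, arXiv:1203.5783.
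\bibitem{Mirbabayi} M.~Mirbabayi, A proof of ghost freedom in de Rham-Gabadadze-Tolley massive gravity, arXiv:1112.1435.
\bibitem{OT} N.~A.~Ondo and A.~J.~Tolley, Complete decoupling limit of ghost-free massive gravity, JHEP \textbf{11} (2013) 059, arXiv:1307.4769.
\bibitem{Higuchi} A.~Higuchi, Forbidden mass range for spin-2 field theory in de Sitter space-time, Nucl. Phys. B \textbf{282}, 397 (1987).
\bibitem{DW} S.~Deser and A.~Waldron, Acausality of massive gravity, Phys. Rev. Lett. \textbf{110}, 111101 (2013).
\bibitem{Isaacson} R.~A.~Isaacson, Gravitational radiation in the limit of high frequency. I, Phys. Rev. \textbf{166}, 1263 (1968).
\bibitem{HR} S.~F.~Hassan and R.~A.~Rosen, Bimetric gravity from ghost-free massive gravity, JHEP \textbf{02} (2012) 126, arXiv:1109.3515.
\end{thebibliography}

\section{Appendix: details of the linearization}

\emph{The scalar constraint.} Write $\lambda=\lambda(\cF)$, $C^{ab}=\lambda^a{}_cK^{cb}$ and $\delta_\lambda M_{ab}=\lambda^c{}_df^dN_{abc}$, and recall that $DM_{ab}=K^c{}_df^dN_{abc}$. The terms of $\delta\cS$ that come from $\delta K=\kk\lambda$ are
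\begin{equation}
\mathcal T=\kk C^{ab}M_{ab}-\tfrac12\kk\lambda^{ab}DM_{ab}-\tfrac12K^{ab}\kk\,\delta_\lambda M_{ab}\,.
\end{equation}
We must show that $\mathcal T=\frac12\Theta\lambda^{ab}M_{ab}-\cF\,\Xi$.

Applying $D$ to the first line of~\eqref{eq:cyc} shows that the cyclic sum of $e_cDM_{ab}$ vanishes. Varying the same line by $\delta f^a=\lambda^a{}_bf^b$ shows that the cyclic sum of $e_c\delta_\lambda M_{ab}$ is $\cF N_{abc}$. Using these with $\kk=k^ce_c$,
\begin{align}
\label{eq:T}
\mathcal T={}&\kk C^{ab}M_{ab}-\cF\,\Xi\nl
&+k^c\big(\lambda^{ab}e_aDM_{bc}+K^{ab}e_a\delta_\lambda M_{bc}\big)\,.
\end{align}
Now $M_{bc}$ is covariant under a joint rotation of $e$ and $f$, so
\begin{equation}
\label{eq:cov}
\delta_\lambda M_{bc}=\lambda_b{}^dM_{dc}+\lambda_c{}^dM_{bd}-\lambda^d{}_ne^nN'_{bcd}\,.
\end{equation}
The same formula with $K$ in place of $\lambda$ gives $DM_{bc}$. We insert both into~\eqref{eq:T} and take the three terms of~\eqref{eq:cov} in turn.

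The first terms combine with $\kk C^{ab}M_{ab}$ to give $-k^cC^{ab}(e_cM_{ab}+e_aM_{bc}+e_bM_{ca})=0$. By~\eqref{eq:cyc}, the second terms give $\frac12\Theta\lambda^{ab}M_{ab}+k^c\lambda_c{}^de_d\cV$, and $\cV=0$ on the background. The third terms give $k^c(x^by^d+y^bx^d)N'_{bcd}$, with $x^a=\lambda^a{}_be^b$ and $y^a=K^a{}_be^b$. This vanishes because $y^a$ is a two-form and $N'$ is antisymmetric. The claim follows.

\emph{Diagonal backgrounds.} Let $S$ be diagonal in an orthonormal frame. In the rest of this section $(a,b,c,d)$ is a permutation of $(0,1,2,3)$ and all sums are shown explicitly. Then
\begin{equation}
m_{ab}\equiv\langle e^ae^bM_{ab}\rangle=\beta_1+\beta_2(s_c+s_d)+\beta_3s_cs_d\,,
\end{equation}
and $\lambda_{ab}(F)=F_{ab}/(s_a+s_b)$. Therefore
\begin{gather}
\chi(F,F')=\sum_{a<b}\chi_{ab}F_{ab}F'^{ab}\,,\quad\chi_{ab}=\frac{m_{ab}}{s_a+s_b}\,,\nl
Y^a{}_a=\sum_{b\neq a}m_{ab}k_bk^b\,,\qquad Y_{ab}=-m_{ab}k_ak_b\,.
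\end{gather}
By~\eqref{eq:G}, for a diagonal $B$ with eigenvalues $B_a$, the tensor $\cG[B]$ has the same form as $Y$ with $m_{ab}$ replaced by $\frac12(B_c+B_d)$. So does $\cW$, with $m_{ab}$ replaced by
\begin{equation}
w_{ab}=W_{ab}{}^{ab}=\tfrac12(s_as_b+s_cs_d)-\tfrac16\sigma_2\,.
\end{equation}
Here we used that $S_{ac}S_{bd}-S_{ad}S_{bc}$ has Ricci eigenvalues $s_a(\sigma_1-s_a)$ and scalar $2\sigma_2$. For the $B$ of~\eqref{eq:split},
\begin{align}
\tfrac12(B_c+B_d)={}&\beta_1+\beta_2(s_c+s_d)\nl
&+\beta_3\big[\tfrac12(s_cs_d-s_as_b)+\tfrac16\sigma_2\big]\,,
\end{align}
and so $m_{ab}=\frac12(B_c+B_d)+\beta_3w_{ab}$. This proves~\eqref{eq:split}, and the symmetry of $Y$ and $\chi$, for diagonal $S$. These are covariant identities, rational in $S$, and the diagonalizable $S$ contain an open set. They therefore hold for all $S$.

If also $K=\bar R=0$ and $R^{ab}=r_{ab}e^ae^b$ at the point, then~\eqref{eq:z} and~\eqref{eq:VUZ} give $Z=\sum_aZ_ak_ak^a$, with
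\begin{align}
\label{eq:Zdiag}
Z_a={}&\sum_{\{b,c\}}\big[\tfrac12B_bB_c+r_{bc}(\beta_2+\beta_3s_d)\big]\nl
&+\beta_3\sum_{b\neq a}B_bw_{ab}\,.
\end{align}
The first sum runs over the three pairs not containing $a$.

As a check take the example of~\cite{dRKTW}, which has $S={\rm diag}(1,s,s,s)$, $\beta_1=1-\alpha$, $\beta_2=\alpha/2$ and $\beta_3=0$. The curvature terms in $Z$ reduce to $-\beta_2G^{ab}k_ak_b$, which we eliminate with the vacuum Einstein equation. With $y=\alpha(s-1)$, the squared speeds of helicities 1 and 0 are
\begin{equation}
\frac{\chi_{12}}{\chi_{02}}=\frac{(1+s)(2+y)}{4s(1+y)}\,,\quad\frac{Z_1}{Z_0}=\frac{2+4y+y^2}{2+6y+3y^2}\,.
\end{equation}
Multiplied by $s^2$ to convert to coordinate speeds, these agree with the table in~\cite{dRKTW}, whose scale factor is $1/s$.

\section{Appendix: details of the backgrounds}

\emph{Vanishing of $W$.} Equation~\eqref{eq:W0} is a Lorentzian version of the algebra behind the Cartan--Schouten theorem on conformally flat hypersurfaces. We give a proof that allows non-diagonalizable $S$. The tensor $W$ vanishes exactly when there is a symmetric $L$ such that
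\begin{equation}
\label{eq:SS}
Sx\wedge Sy=Lx\wedge y+x\wedge Ly
\end{equation}
for all vectors $x,y$. If $S=s+\rho\,n\otimes n$, then $L=\frac12s^2+s\rho\,n\otimes n$ will do.

For the converse we work over the complex numbers. Adding a multiple of the identity to $S$ only changes $L$, so we may assume $Su=0$ for some $u\neq0$. Setting $x=u$ in~\eqref{eq:SS} and wedging with $u$ shows that $Lu=\gamma u$ for some $\gamma$. Then $u\wedge(L+\gamma)y=0$ for all $y$, and by symmetry $L=-\gamma+\gamma'u\otimes u$ with $\gamma'u^2=2\gamma$.

If $\gamma\neq0$ then $u$ is not null, and $Sx\wedge Sy=-2\gamma\,x\wedge y$ on the three-dimensional space $u^\perp$. There $S$ preserves every plane, hence every line, and so is a multiple of the identity. If $\gamma=0$ and $\gamma'\neq0$ then $u$ is null, and the map $x\wedge y\mapsto Sx\wedge Sy$ has the two-dimensional image $u\wedge u^\perp$. This is impossible, since the rank of that map is $r(r-1)/2$ with $r$ the rank of $S$. If $\gamma=\gamma'=0$ then $r\leq1$. In all possible cases the original $S$ is a multiple $s$ of the identity plus a symmetric tensor of rank at most one. Being an eigenvalue of multiplicity at least three, $s$ is real.

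\emph{Homogeneous solutions.} For~\eqref{eq:BI} let a dot denote the derivative with respect to proper time, let $H_i=-\dot s_i/s_i$, and let $(i,j,l)$ be a permutation of $(1,2,3)$. The eigenvalues of $X$ are
\begin{align}
X_0={}&\beta_0+\beta_1(s_1+s_2+s_3)\nl
&+\beta_2(s_1s_2+s_2s_3+s_3s_1)+\beta_3s_1s_2s_3\,,\nl
X_i={}&X_0+(s_0-s_i)m_{0i}\,,
\end{align}
where $m_{0i}=\partial X_0/\partial s_i$. The vacuum equations are
\begin{gather}
\mathcal C\equiv H_1H_2+H_2H_3+H_3H_1-X_0=0\,,\label{eq:ham}\\
\dot H_j+\dot H_l+H_j^2+H_l^2+H_jH_l=X_i\,.\label{eq:evo}
\end{gather}
Define $\mathcal Y=\sum_im_{0i}H_i$. Equation~\eqref{eq:evo} alone implies $\dot{\mathcal C}=-\mathcal C\sum_iH_i+s_0\mathcal Y$.

We use~\eqref{eq:evo} to eliminate the $\dot H_i$ from $\dot{\mathcal Y}$. The result is affine in $s_0$, with coefficient $\frac12\sum_ip_i$, where $p_i=m_{0i}(m_{0j}+m_{0l}-m_{0i})$. This coefficient equals $\frac32\mu^4$ on Minkowski spacetime. Nearby, the condition $\dot{\mathcal Y}=0$ thus fixes $s_0$ as an analytic function of $(s_i,H_i)$, and we obtain a regular system of ordinary differential equations for these six variables. Initial data with $H_i=0$ and $X_0=0$ have $\mathcal Y=\mathcal C=0$. Both then vanish throughout the evolution, so these data give exact solutions.

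Since $\partial X_0/\partial s_i=\mu^2$ at $s_i=1$, the implicit function theorem provides such data with $s_i=1+\varepsilon q_i+O(\varepsilon^2)$ whenever $\sum_iq_i=0$. Initially $\dot{\mathcal Y}=0$ reads $\sum_ip_i(s_0-s_i)=0$, so $s_0=1+O(\varepsilon^2)$, which establishes~\eqref{eq:data}.

At that moment $K=0$ and $r_{ij}=0$. Up to $O(\varepsilon^2)$ we also have
\begin{gather}
r_{0i}=\dot H_i=\tfrac12(X_j+X_l-X_i)=\mu^2q_i\varepsilon\,,\nl
B_0=\mu^2\,,\qquad B_i=\mu^2+2\nu q_i\varepsilon\,,\qquad w_{ab}=0\,.
\end{gather}
Inserting these into~\eqref{eq:Zdiag} gives the values of $Z_0$ and $Z_1$ quoted in the text. Finally $w_{12}=w_{03}$, $w_{13}=w_{02}$ and $w_{03}-w_{02}=\psi$ exactly, so for $k_a=(-v,1,0,0)$,
\begin{align}
\cW\cdot\cW&=w_{01}^2x^2+(\psi+w_{02}x)^2+(\psi-w_{03}x)^2\nl
&=2\psi^2(1-x)+x^2\sum_iw_{0i}^2\,,
\end{align}
which yields~\eqref{eq:quadratic}.

\end{document}
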